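\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\title[Infinitely many saddle connections and no closed geodesic]{Flat surfaces with infinitely many saddle connections and no closed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flat surface with poles defined by a $k$-differential has infinitely many saddle connections exactly when it contains a cylinder of finite area. We prove that this criterion is false when the holonomy is infinite, and that the periodic orbit problem has a negative answer for open polygonal billiards. We give an explicit convex octagon with a side that is hit by every periodic trajectory, but is avoided by infinitely many generalized diagonals and uncountably many bi-infinite trajectories. We deduce that a simple polygon can trap light rays without having any periodic ray, and that a flat metric on the plane with eight conical singularities can have infinitely many saddle connections and no closed geodesic. In genus two, the same phenomenon occurs with an arbitrarily small hole.
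\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flat surface is an oriented surface with a locally Euclidean metric and finitely many conical singularities. Meromorphic $k$-differentials define flat surfaces whose linear holonomy is finite, and their poles of order at least $k$ are ends of infinite area. A \textit{saddle connection} is a geodesic segment whose endpoints are singular and whose interior is not. Closed geodesics and bi-infinite geodesics are always required to avoid the singularities.

Most geodesics of a surface with such poles escape to infinity, and there may be only finitely many saddle connections. Tahar found the criterion that governs this alternative \cite[Corollary 5.13]{Ta}: for a $k$-differential with a pole of order at least $k$, the number of saddle connections is infinite if and only if there is a finite area cylinder of closed geodesics. His proof also shows that a bounded bi-infinite geodesic forces the existence of a closed one. It relies on Masur's theorem on closed geodesics \cite{Ma}, in the effective form due to Vorobets \cite{Vo}.

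The integer $k$ plays no part in these conclusions, so one may ask whether they hold for arbitrary holonomy. Is a trajectory that never escapes always accompanied by a periodic one? This question meets two classical problems.

\begin{itemize}
\item[--] \textit{Periodic billiard trajectories.} When nothing can escape, it asks whether every polygon has a periodic trajectory. This is known for rational polygons \cite{Ma} and for various irrational ones, see \cite{VGS,Sc}. A proof for all polygons and all closed flat surfaces has been announced by Forni \cite{Fo}. Nothing below depends on it. For a different reflection law, that of symplectic billiards, there is a pair of polygons without periodic orbit \cite{ALW}.
\item[--] \textit{Trapping light with mirrors.} Answering a question of O'Rourke and Petrovici \cite{OP}, Mitchell, Simon and Zhao trapped a nonperiodic ray with finitely many segment mirrors \cite{MSZ}. Nonperiodic trajectories that avoid an open subset of a polygon were constructed by Galperin \cite{Ga} and, in triangles, by Slipantschuk, Bandtlow and Just \cite{SBJ}. These works do not rule out periodic trajectories next to the nonperiodic ones.
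\end{itemize}

In this paper, we answer the question in the negative. Our examples are explicit, and they are arbitrarily small deformations of surfaces with finite holonomy.

\section{Statement of main results}

\subsection{Polygons with an open side}

Billiard trajectories in a polygon are not continued at the vertices. A \textit{generalized diagonal} is a trajectory that starts and ends at vertices. Once a side $h$ has been distinguished, we call a trajectory \textit{trapped} if it is defined for all real times and never meets $h$. Trajectories are counted up to a change of the origin of time.

\begin{thm}\label{thm:main}
There is a convex octagon $Q$ with a side $h$ such that:
\begin{itemize}
\item[(i)] every periodic billiard trajectory of $Q$ hits $h$;
\item[(ii)] infinitely many generalized diagonals of $Q$ are disjoint from $h$;
\item[(iii)] uncountably many trajectories of $Q$ are trapped.
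\end{itemize}
\end{thm}

The octagon is close to a ninth of the regular $36$-gon, see Definition \ref{def:Q}. Thickening its seven other sides gives an obstacle.

\begin{cor}\label{cor:obstacle}
There is a simple polygon with eleven sides such that the billiard in its exterior has uncountably many bounded bi-infinite trajectories and no periodic trajectory.
\end{cor}

The proof of Theorem \ref{thm:main} uses two properties of the positive root $m$ of
$$m+m^2+m^3+m^4=1.$$
Five sides of $Q$ are tilted from a rational position by the angles $\varepsilon m^j$, $0\leq j\leq4$. Along a trapped trajectory, these tilts add up with the signs $(-1)^j$. The first property is that the numbers $(-m)^j$ satisfy no nontrivial linear relation with nonnegative integer coefficients. This forbids periodicity. The second property is the identity $m^5=2m-1$. Because of it, three successive reflections on the sides $1,0,1$ act as one reflection on a mirror tilted by $\varepsilon m^5$. This operation can be repeated forever. The tilts decrease faster than the lengths increase, so the resulting words are realized by true trajectories.

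\subsection{Flat surfaces}

The criterion of \cite{Ta} fails already in genus zero, with a single pole that looks like the end of the Euclidean plane.

\begin{thm}\label{thm:plane}
There is a flat metric on $\mathbb{R}^2$ with eight conical singularities, isometric outside a compact set to the complement of a segment in the Euclidean plane, that has infinitely many saddle connections, uncountably many bounded bi-infinite geodesics and no closed geodesic.
\end{thm}

One could hope that a closed geodesic survives when the opening is small compared with the surface. This is not the case either.

\begin{thm}\label{thm:hole}
There is a closed translation surface $X_0$ of genus two with the following property. For every $\eta>0$, there is a closed flat surface $X$ with five conical singularities, $(1+\eta)$-bi-Lipschitz to $X_0$, such that:
\begin{itemize}
\item[(i)] every closed geodesic of $X$ meets every disc of radius $\eta$;
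\item[(ii)] infinitely many saddle connections and uncountably many bi-infinite geodesics stay in the $\eta$-neighborhood of a union of four saddle connections of length $2$.
\end{itemize}
\end{thm}

Thus, removing any disc of radius $\eta$ disjoint from this neighborhood destroys all closed geodesics and leaves uncountably many trapped ones. Our results do not decide the periodic orbit problem for closed polygons or closed surfaces. They show that it has no local version: a periodic trajectory need not exist anywhere near a given compact invariant set.

\medskip
The paper is organized as follows.
\begin{itemize}
\item[--] In Section 3, we define the octagon and unfold it around a vertex.
\item[--] In Section 4, we prove that no trapped trajectory is periodic.
\item[--] In Section 5, we construct generalized diagonals and trapped trajectories, and we prove Theorem \ref{thm:main} and Corollary \ref{cor:obstacle}.
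\item[--] In Section 6, we prove Theorems \ref{thm:plane} and \ref{thm:hole}.
\end{itemize}

\section{The octagon and its unfolding}

\subsection{Definition of the octagon}

The number $m$ satisfies $0.518<m<0.52$. It is the scaling factor of the Arnoux--Yoccoz construction in genus four \cite{AY}, although we do not use that construction. Throughout the paper, $\varepsilon>0$ is smaller than a suitable absolute constant, and the constants in $O(\varepsilon)$ are absolute. For $n\geq0$, we set
$$a_n=\varepsilon m^n,\qquad s_n=a_n-a_{n+1}=\varepsilon(1-m)m^n.$$
Since $m^5=2m-1$, we have
\begin{equation}\label{eq:a}
a_{n+5}=a_{n+1}-s_n,\qquad \sum_{n\geq0}s_n=\varepsilon.
\end{equation}

\begin{defn}\label{def:Q}
Let $\omega=\pi/36$ (five degrees), let $r=1/100$, and let
$$\nu_0=\omega+a_0,\quad \nu_1=5\omega+a_1,\quad \nu_2=7\omega-a_2,\quad \nu_3=3\omega-a_3,\quad \nu_4=\omega+a_4.$$
The sector $0\leq\arg z\leq8\omega$ and the five half-planes $\mathrm{Re}(ze^{-i\nu_j})\leq1$ intersect in a convex heptagon with a vertex at the origin $O$. Let $h$ be the segment from the point $z=r$ to the boundary point of argument $\omega/2$. It cuts the heptagon in two, and $Q$ is the part that contains $O$.

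The side of $Q$ tangent to the unit circle at $e^{i\nu_j}$ is denoted by $S_j$. The five sides $S_j$ are the \textit{outer sides}. The \textit{itinerary} of a trajectory is the sequence of the indices of the outer sides that it hits.
\end{defn}

In counterclockwise order, the outer sides are $S_4,S_0,S_3,S_1,S_2$, see Figure \ref{fig:Q}. Every point of $S_j$ has modulus at least $1$ and argument within $6^\circ$ of $\nu_j$. The octagon meets the real axis along $[0,r]$. It contains all the points of the sector of modulus less than $r$, and none of them lies on $h$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw[thick] (0.7,0)--(0,0)--(40:8)--(30:8)--(20:8)--(10:8)--(6:8.03)--(2.5:7.95);
\draw[thick,dashed] (0.7,0)--(2.5:7.95);
\foreach \t in {10,20,30,40} \fill (\t:8) circle (1.3pt);
\fill (6:8.03) circle (1.3pt);
\fill (2.5:7.95) circle (1.3pt);
\fill (0.7,0) circle (1.3pt);
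\fill (0,0) circle (1.3pt);
\node[left] at (0,0) {$O$};
\node[below] at (0.7,0) {$r$};
\node[below] at (4.4,0.15) {$h$};
\node at (4:8.4) {$S_4$};
\node at (8.2:8.4) {$S_0$};
\node at (15:8.4) {$S_3$};
\node at (25:8.4) {$S_1$};
\node at (35:8.4) {$S_2$};
\end{tikzpicture}
\caption{The octagon $Q$. The length $r$ and the bend between $S_4$ and $S_0$ are exaggerated.}\label{fig:Q}
\end{figure}

\subsection{Unfolding}

We use polar coordinates $(\rho,\varphi)\in(0,\infty)\times\mathbb{R}$ on the universal cover of $\mathbb{C}\setminus\{O\}$. Let $\Gamma$ be the group generated by $\varphi\mapsto-\varphi$ and $\varphi\mapsto\varphi+16\omega$, and let $\widehat Q$ be the union of the images of $Q\setminus\{O\}$ under $\Gamma$. A trajectory of $Q$ that avoids $h$ unfolds to a path in $\widehat Q$. This path goes straight across the radial sides, is reflected by the copies of the outer sides and avoids the copies of $h$. Conversely, every such path that avoids the vertices projects to a trajectory of $Q$.

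The \textit{normal} of an outer side of $\widehat Q$ is the polar angle $\nu\in\mathbb{R}$ of its point of tangency with the curve $\rho=1$. All normals are within $\varepsilon$ of an odd multiple of $\omega$. We have $4\pi=9\cdot16\omega$ and
$$\omega+\pi+a_1=32\omega+\nu_1,\qquad \omega+2\pi+a_2=80\omega-\nu_2,\qquad \omega+3\pi+a_3=112\omega-\nu_3.$$
Hence, for $q\in\mathbb{Z}$ and $j\in\{0,\dots,4\}$ with $j\equiv q \pmod 4$, there is a copy $S_{j,q}$ of $S_j$ with normal
$$\omega+q\pi+a_j.$$
No other outer side has its normal within $\omega$ of $\omega+q\pi$. There are two sides $S_{j,q}$ when $4$ divides $q$, and one otherwise.

\subsection{Angular momentum}

A \textit{chord} is the part of an unfolded trajectory between two successive reflections. At unit speed, the \textit{momentum} $J=\rho^2\,d\varphi/dt$ is constant along a chord. Its absolute value is the distance from $O$ to the supporting line. It is nonzero, because a chord cannot be radial.

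Consider a reflection on a side with normal $\nu$. In the direct orthonormal frame at $O$ whose first axis has angle $\nu$, the point of reflection is $(1,y)$ and the incoming velocity is $(\cos u,\sin u)$, with $|u|<\pi/2$. We call $y$ the \textit{position} and $u$ the \textit{incidence}. The outgoing velocity is $(-\cos u,\sin u)$. The momenta before and after the reflection are $J=\sin u-y\cos u$ and $J'=\sin u+y\cos u$, so that
\begin{equation}\label{eq:refl}
J+J'=2\sin u,\qquad J'-J=2y\cos u.
\end{equation}

\begin{lem}\label{lem:chord}
Consider a chord of momentum $J$ with $|J|\leq3/4$. Let $\nu,u$ and $\nu',u'$ be the normals and incidences of the reflections at its initial and final points. Then the polar angle varies by more than $16\omega$ along the chord, and
$$\nu'+u'=\nu-u+\pi\sgn J.$$
\end{lem}

\begin{proof}
At the initial point, the velocity makes an obtuse angle with the outward normal, hence an angle greater than $84^\circ$ with the radial direction. If this last angle were at most $90^\circ$, we would have $|J|\geq\sin84^\circ>3/4$. So $\rho$ is decreasing at the initial point. For the same reason, it is increasing at the final point.

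The supporting line has an equation $\rho\cos(\varphi-\varphi_0)=|J|$, and the endpoints lie on opposite sides of $\varphi_0$. They satisfy $\rho\geq1$. Therefore $\varphi$ varies by at least $2\arccos(3/4)>80^\circ=16\omega$.

Both $\nu'+u'$ and $\varphi_0+\frac{\pi}{2}\sgn J$ represent the direction of the velocity. Both differ by less than $\pi$ from the polar angle of the final point, so they are equal. Reversing time gives $\nu-u=\varphi_0-\frac{\pi}{2}\sgn J$.
\end{proof}

\section{Absence of periodic trajectories}

The open side forces every trapped trajectory to be almost radial.

\begin{prop}\label{prop:radial}
Let $(j_i)$ be the itinerary of a trapped trajectory. Then the parities of the $j_i$ alternate, and the incidences $u_i$ of a suitable unfolding satisfy
\begin{equation}\label{eq:u}
u_i+u_{i+1}=a_{j_i}-a_{j_{i+1}}.
\end{equation}
\end{prop}

\begin{proof}
As $\rho$ is bounded on $\widehat Q$, the unfolded trajectory is a bi-infinite sequence of chords. The rays $\varphi\in16\omega\mathbb{Z}$ meet $\widehat Q$ only where $\rho\leq r$. By Lemma \ref{lem:chord}, a chord with $|J|\leq3/4$ crosses one of these rays, so it has in fact $|J|\leq r$.

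By \eqref{eq:refl}, successive momenta differ by at most $2\tan6^\circ<1/4$. If one chord had $|J|>3/4$, then so would all of them, with the same sign of $J$. The polar angle would be monotone, with a speed bounded from below. The trajectory would then cross one of the above rays with $\rho>3/4$, which is impossible. Hence $|J|\leq r$ for all chords, and $|\sin u_i|\leq r$ for all $i$.

Using the action of $\Gamma$, we may assume that one reflection takes place on a side $S_{j,q}$. By Lemma \ref{lem:chord}, the normal at the next reflection is within $2\arcsin r+\varepsilon<\omega$ of $\omega+(q+\sgn J)\pi$. So the next side is some $S_{j',q'}$ with $q'=q+\sgn J$, and the formula of the lemma reads $a_{j'}+u'=a_j-u$. The same argument applies backwards in time, and we conclude by induction.
\end{proof}

A periodic itinerary imposes a linear relation on the angles of a polygon. This is a classical remark, see \cite{VGS}. In our situation, all the coefficients of the relation have the same sign.

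\begin{lem}\label{lem:aperiodic}
Let $(j_i)_{i\in\mathbb{Z}}$ be a sequence in $\{0,\dots,4\}$ with alternating parities. If a bounded sequence $(u_i)$ satisfies \eqref{eq:u}, then $(j_i)$ is not periodic.
\end{lem}

\begin{proof}
Set $v_i=(-1)^{j_i}u_i$. Equation \eqref{eq:u} becomes
$$v_i-v_{i+1}=\varepsilon(-m)^{j_i}+\varepsilon(-m)^{j_{i+1}}.$$
Suppose that $(j_i)$ has period $p\geq1$, and let $F(x)=x^{j_1}+\dots+x^{j_p}$. Then $v_i-v_{i+p}=2\varepsilon F(-m)$ for all $i$. Since $(v_i)$ is bounded, $F(-m)=0$.

The number $-m$ is a root of $x^4-x^3+x^2-x-1$. This polynomial is irreducible over $\mathbb{Q}$, because its reduction $x^4+x^3+x^2+x+1$ is irreducible modulo $2$. As $F$ is nonzero of degree at most $4$, it is a nonzero constant multiple of this polynomial. This is absurd, since $F$ has no negative coefficient.
\end{proof}

\begin{cor}\label{cor:noperiodic}
Every periodic trajectory of $Q$ hits $h$.
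\end{cor}

\begin{proof}
Otherwise it would be trapped and have a periodic itinerary. This contradicts Proposition \ref{prop:radial} and Lemma \ref{lem:aperiodic}.
\end{proof}

\section{Generalized diagonals and trapped trajectories}

\subsection{Admissible orbits}

A ray heading for $S_{j,q}$ is described by its direction $\omega+q\pi+\delta$ and its momentum $J$. The computations of Section 3 lead us to the maps
$$T_j(\delta,J)=\big(2a_j-\delta,\ 2\sin(\delta-a_j)-J\big),\qquad 0\leq j\leq4.$$

\begin{defn}
Let $(j_i)$ be a word on the alphabet $\{0,\dots,4\}$, indexed by $\{1,\dots,\ell\}$ or by $\mathbb{Z}$. An \textit{orbit} over this word is a sequence $(\delta_i,J_i)$ such that $(\delta_i,J_i)=T_{j_i}(\delta_{i-1},J_{i-1})$. We set $u_i=\delta_{i-1}-a_{j_i}$. Then $J_{i-1}+J_i=2\sin u_i$, and \eqref{eq:u} holds. The orbit is \textit{admissible} if:
\begin{itemize}
\item[(A1)] $|u_i|\leq\varepsilon$ and $|J_i|\leq2\varepsilon$ for all $i$;
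\item[(A2)] $J_{i-1}\leq J_i$ whenever $j_i=0$, and $|J_{i-1}|,|J_i|\leq\varepsilon/3$ whenever $j_i=4$;
\item[(A3)] for any two consecutive letters $j_i,j_{i+1}$, we have $J_i\neq0$ and $j_{i+1}\equiv j_i+\sgn J_i \pmod 4$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:realize}
A bi-infinite word with an admissible orbit is the itinerary of a trapped trajectory. A word of length $\ell$ with an admissible orbit such that $J_0=J_\ell=0$ is the itinerary of a generalized diagonal from $O$ to $O$ that is disjoint from $h$.

In both cases, the trajectory has an unfolding that is reflected only by sides $S_{j,q}$ and stays within $O(\varepsilon)$ of the unit radii $\varphi\in\omega+\pi\mathbb{Z}$.
\end{lem}

\begin{proof}
By (A3), there are integers $q_i\equiv j_i\pmod4$ with $q_{i+1}=q_i+\sgn J_i$. Let $x_i$ be the point of the line of $S_{j_i,q_i}$ with position
$$y_i=\frac{J_i-J_{i-1}}{2\cos u_i}=O(\varepsilon).$$
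We first check that $x_i$ is an interior point of this side. This is clear if $j_i\in\{1,2,3\}$. In the other cases, the only vertex nearby is the common vertex of $S_{4,q_i}$ and $S_{0,q_i}$. Its position is $b$ on the first side and $-b$ on the second, where
$$b=\tan\frac{a_0-a_4}{2}>0.46\,\varepsilon.$$
By (A2), we have $y_i\geq0>-b$ if $j_i=0$, and $y_i\leq\varepsilon/(3\cos\varepsilon)<b$ if $j_i=4$, as required.

By \eqref{eq:refl}, the ray that reaches $x_i$ with incidence $u_i$ has momentum $J_{i-1}$ before the reflection and $J_i$ after it. Since $\delta_i=a_{j_i}-u_i$, the reflected ray lies on the line
$$\rho\cos(\varphi-\varphi_i)=|J_i|,\qquad \varphi_i=\omega+q_i\pi+\delta_i+\tfrac{\pi}{2}\sgn J_i.$$
The ray that reaches $x_{i+1}$ with incidence $u_{i+1}$ has momentum $J_i$ and direction $\omega+q_{i+1}\pi+\delta_i=\varphi_i+\frac{\pi}{2}\sgn J_i$. It lies on the same oriented line. So the segments $[x_i,x_{i+1}]$ obey the law of reflection.

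The part of $[x_i,x_{i+1}]$ where $\rho\leq r/2$ lies in $\widehat Q$ and avoids the copies of $h$. On each of the two other parts, $\varphi$ is within $O(\varepsilon)$ of $\omega+q_i\pi$ or of $\omega+q_{i+1}\pi$. Such a part lies in one copy of the sector, and joins an interior point of the corresponding copy of $Q$ to $x_i$ or $x_{i+1}$. By convexity, it meets the boundary only at that endpoint. Finally, if $J_0=J_\ell=0$, the first and last rays are radial and join $x_1$ and $x_\ell$ to $O$.
\end{proof}

\subsection{Renormalization}

We define words $w_n$ by $w_j=j$ for $0\leq j\leq4$ and
$$w_{n+5}=w_{n+1}\,w_n\,w_{n+1}.$$
Thus $w_5=101$, $w_6=212$, $w_7=323$, $w_8=434$ and $w_9=1014101$. By induction, the first and last letters of $w_n$ are congruent to $n$ modulo $4$.

Set $g_0=\dots=g_4=1$ and $g_{n+5}=g_n+2g_{n+1}\cos s_n$. We extend the definition of the maps $T_j$ to all $n\geq0$ by
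$$T_n(\delta,J)=\big(2a_n-\delta,\ 2g_n\sin(\delta-a_n)-J\big).$$
When $T_n$ is applied to $(\delta,J)$, we call $\delta-a_n$ the \textit{incidence}. The next lemma shows that the word $w_n$ acts as $T_n$, that is, as a single mirror with tilt $a_n$ at distance $g_n$ from $O$.

\begin{lem}\label{lem:renorm}
We have $T_{n+5}=T_{n+1}\circ T_n\circ T_{n+1}$. Start from $(a_{n+5}+u,J^-)$, and let $J',J'',J^+$ be the momenta after each of these three maps. Then the three incidences are $u-s_n$, $-u$ and $u+s_n$. Moreover,
\begin{equation}\label{eq:bump}
J'=\kappa J^+-(1-\kappa)J^--\beta,\qquad J''=\kappa J^--(1-\kappa)J^++\beta,
\end{equation}
where $\kappa=g_{n+1}\cos s_n/g_{n+5}\in(0,1)$ and $\beta=2g_{n+1}\sin s_n\cos u$.
\end{lem}

\begin{proof}
By \eqref{eq:a}, the successive values of $\delta$ are $a_{n+5}+u$, $a_n-u$, $a_n+u$ and $a_{n+5}-u$. This gives the incidences. Hence
$$J^-+J'=2g_{n+1}\sin(u-s_n),\quad J'+J''=-2g_n\sin u,\quad J''+J^+=2g_{n+1}\sin(u+s_n).$$
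The alternating sum of these equations is $J^-+J^+=2g_{n+5}\sin u$, which proves the first assertion. It also gives $2g_{n+1}\cos s_n\sin u=\kappa(J^-+J^+)$. Expanding the sines in the first and third equations yields \eqref{eq:bump}.
\end{proof}

Let $\ell_n$ be the length of $w_n$, and set $H_n=2\ell_{n+1}s_n$. This is the size of the term $\beta$. The whole construction rests on its fast decay.

\begin{lem}\label{lem:H}
For all $n\geq0$, we have
$$H_{n+4}\leq0.22\,H_n,\qquad H_{n+5}\leq0.27\,H_n,\qquad H_n\leq\varepsilon.$$
We also have $H_3,H_4\leq0.22\,\varepsilon$. If $|u|\leq\varepsilon$ in Lemma \ref{lem:renorm}, then $0.9\,H_n\leq\beta\leq H_n$.
\end{lem}

\begin{proof}
We have $\ell_0=\dots=\ell_4=1$ and $\ell_{n+5}=\ell_n+2\ell_{n+1}$, so $(\ell_n)$ is nondecreasing by induction. Consequently,
$$\ell_{n+5}\leq3\ell_{n+1},\qquad \ell_{n+6}=\ell_{n+1}+2\ell_{n+2}\leq\ell_{n+1}+2\ell_{n+5}\leq7\ell_{n+1}.$$
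The first two inequalities follow from $3m^4<0.22$ and $7m^5<0.27$. For $n\leq3$, we have $H_n=2(1-m)m^n\varepsilon\leq m^n\varepsilon$. This gives the other bounds on the $H_n$.

An induction shows that $\ell_n\prod_{0\leq i\leq n-5}\cos s_i\leq g_n\leq\ell_n$. By \eqref{eq:a}, the product is at least $1-\varepsilon^2/2$. Therefore $1-O(\varepsilon^2)\leq\beta/H_n\leq1$, uniformly in $n$.
\end{proof}

Fix $N\geq5$. The recursive definition cuts $w_N$ into nested \textit{blocks}. The whole word is a block of type $N$. Each block of type $n+5$ consists of three blocks of types $n+1$, $n$ and $n+1$, and we say that the two junctions between them have \textit{level} $n$. The blocks of type at most $4$ are the letters. In this way, every junction between two consecutive letters of $w_N$ receives a level.

\begin{prop}\label{prop:admissible}
For every $N\geq5$, the orbit over $w_N$ that starts at $(a_N,0)$ is admissible and ends with momentum $0$. At a junction of level $n$, its momentum satisfies
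$$0.4\,H_n\leq|J|\leq1.5\,H_n.$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:renorm}, a block of type $t$ acts as $T_t$, so it has an incidence. The whole word has incidence $0$, hence the final momentum is $0$. When we pass from a block of type $n+5$ to one of its three parts, the absolute value of the incidence increases by at most $s_n$. Types strictly decrease along a chain of nested blocks. By \eqref{eq:a}, all blocks therefore have incidence at most $\varepsilon$ in absolute value.

We prove by descending induction that the momenta $J^-,J^+$ at the two ends of every block of type $n+5$ satisfy
\begin{equation}\label{eq:ind}
|J^\pm|\leq H_n/2.
\end{equation}
This holds for the whole word. If it holds for a given block, then \eqref{eq:bump} and Lemma \ref{lem:H} give
\begin{equation}\label{eq:signs}
-1.5\,H_n\leq J'\leq-0.4\,H_n,\qquad 0.4\,H_n\leq J''\leq1.5\,H_n.
\end{equation}
So the momenta at the ends of its three parts are at most $1.5\,H_n$ in absolute value. A part of type at least $5$ has type $n'+5$ with $n'=n-4$ or $n'=n-5$. Then $1.5\,H_n\leq1.5\cdot0.27\,H_{n'}<H_{n'}/2$, and \eqref{eq:ind} holds for this part.

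Thus \eqref{eq:signs} is valid in every block of type at least $5$. It gives the stated bounds, as well as (A1). The momentum is negative at a junction from $w_{n+1}$ to $w_n$, where the letter decreases by $1$ modulo $4$. It is positive at a junction from $w_n$ to $w_{n+1}$, where the letter increases by $1$ modulo $4$. This is (A3).

A letter $0$ is always the middle part of a block of type $5$, so the momentum is negative before it and positive after it. A letter $4$ is a part of a block of type $8$ or $9$. The momenta at its ends are therefore bounded by $1.5\max(H_3,H_4)<\varepsilon/3$. This is (A2).
\end{proof}

\begin{ex}
For $N=5$, the momenta are $0$, $-2\sin s_0$, $2\sin s_0$ and $0$. The trajectory leaves $O$, hits $S_1$, passes near $O$, hits $S_0$ perpendicularly and retraces its path.
\end{ex}

\subsection{Passing to the limit}

\begin{prop}\label{prop:limit}
Uncountably many bi-infinite words have an admissible orbit.
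\end{prop}

\begin{proof}
We have $w_n=\sigma^n(0)$ for the substitution
$$\sigma:\quad 0\mapsto1,\quad 1\mapsto2,\quad 2\mapsto3,\quad 3\mapsto4,\quad 4\mapsto101.$$
Its graph is strongly connected and has cycles of lengths $4$ and $5$, so $\sigma$ is primitive. Let $\Omega$ be the set of bi-infinite words all of whose finite factors occur in the words $w_n$. For a primitive substitution, this set is a nonempty minimal subshift \cite[Chapter 5]{Qu}. Hence it is either one periodic orbit or an uncountable set.

Let $\xi\in\Omega$. For every $M\geq1$, choose an occurrence of $\xi_{-M}\cdots\xi_M$ in some $w_N$, and restrict to it the orbit of Proposition \ref{prop:admissible}. By a diagonal extraction, we may assume that, for each $i$, the pair $(\delta_i,J_i)$ converges as $M\to\infty$. We may also assume that the level of the junction between $\xi_i$ and $\xi_{i+1}$ is either eventually constant or tends to infinity. The limit is an orbit over $\xi$ that satisfies (A1) and (A2). The parities of the letters alternate in each $w_N$, hence in $\xi$. By Lemma \ref{lem:aperiodic}, $\xi$ is not periodic. So $\Omega$ is uncountable.

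At a junction whose level is eventually equal to $n$, the limit momentum satisfies $|J|\geq0.4\,H_n$, and (A3) holds. Suppose now that the level of some junction tends to infinity. A junction of level $n$ has $w_n$ on one side and $w_{n+1}$ on the other. For $n\geq1$, the word $w_n$ is both a prefix and a suffix of $w_{n+4}$. Hence there are at most four possibilities for the half of $\xi$ to the right of this junction, and at most four for the half to its left. This case concerns only countably many $\xi$. For all the others, the limit orbit is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertion (i) is Corollary \ref{cor:noperiodic}. By Proposition \ref{prop:admissible} and Lemma \ref{lem:realize}, each $w_N$ with $N\geq5$ is the itinerary of a generalized diagonal disjoint from $h$. As $\ell_N\to\infty$, this proves (ii). A trajectory determines its itinerary up to a shift, so (iii) follows from Proposition \ref{prop:limit} and Lemma \ref{lem:realize}.
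\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:obstacle}]
Choose a triangle $\Delta$ that contains $h$ in the interior of one of its sides and $Q\setminus h$ in its interior. The closure of $\Delta\setminus Q$ is a simple polygon with eleven sides. The trapped trajectories of $Q$ are bounded trajectories of its exterior. A periodic trajectory of the exterior consists of segments with endpoints in $\Delta$, so it stays in $\Delta$ by convexity. It therefore lies in $Q$ and does not meet $h$, which contradicts Theorem \ref{thm:main}.
\end{proof}

\section{Flat surfaces with a pole or a small hole}

\subsection{A surface of genus zero with one pole}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $\Pi$ be the closed half-plane that meets $Q$ exactly along $h$. Then $Q\cup\Pi$ is an unbounded simply connected polygon with eight vertices. Its double along its boundary is a flat surface homeomorphic to $\mathbb{R}^2$, with eight conical singularities. The complement of the two copies of $Q$ is a Euclidean plane minus a segment.

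Generalized diagonals disjoint from $h$ lift to saddle connections, and trapped trajectories lift to bounded bi-infinite geodesics. A geodesic that meets the slit plane goes to infinity in at least one time direction. So a closed geodesic would project to a periodic trajectory of $Q$ that avoids $h$. We conclude with Theorem \ref{thm:main}.
\end{proof}

\subsection{Surfaces of genus two}

We now assume in addition that $\varepsilon\notin\pi\,\mathbb{Q}(m)$. Taking $\varphi$ modulo $4\pi$ gives a Euclidean cone of angle $4\pi$. In this cone, let $R$ be the pentagon circumscribed about the unit circle whose sides $L_0,\dots,L_4$ are tangent to it at the angles $\omega+j\pi+a_j$. For $0\leq j\leq3$, the sides $L_j$ and $L_{j+1}$ meet at a distant vertex $V_j$ of angle $s_j$. The sides $L_4$ and $L_0$ meet at a vertex $V_4$ of angle $\pi-(a_0-a_4)$. The unfolded trajectories of Lemma \ref{lem:realize} project to billiard trajectories of $R$.

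The double of $R$ is a flat sphere with two singularities $O,O'$ of angle $4\pi$. The radii to the points of tangency of $L_1,\dots,L_4$ double to four saddle connections of length $2$ from $O$ to $O'$.

For $0\leq j\leq3$, the open ball of radius $\cot(s_j/2)$ about $V_j$ in the double is a cone of angle $2s_j$. In it, choose a point $W_j$ at distance $(2-\varepsilon)/\sin s_j$ from $V_j$ and at distance less than $\varepsilon$ from $L_j$. The geodesic loop based at $W_j$ that goes once around $V_j$ has length $4-2\varepsilon$. We cut off the four tips along these loops. We then glue loop $0$ to loop $1$ and loop $2$ to loop $3$, by isometries compatible with the orientation that identify $W_0$ with $W_1$ and $W_2$ with $W_3$. The result is a closed flat surface $X_\varepsilon$ of genus two, with singularities $O,O',V_4,W_0,W_2$.

Cut $X_\varepsilon$ along the glued loops, along the three saddle connections above that cross $L_1,L_2,L_3$, and along the segments from $V_4$ to $O$ and $O'$. We obtain four annuli. As $\varepsilon\to0$,
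$$\cot\frac{s_j}{2}-\frac{2-\varepsilon}{\sin s_j}\longrightarrow\frac{1}{(1-m)m^j},$$
so the $j$-th annulus converges to a cylinder of this height and of circumference $4$. The singular points on its boundary converge to distinct points. Hence $X_\varepsilon$ converges to a flat surface $X_0$, in the sense that these surfaces have geodesic triangulations with the same combinatorics and with converging edge lengths.

On the $j$-th cylinder, take the unit vector field orthogonal to the boundary that points towards the loop if $j$ is even and away from it if $j$ is odd. These fields match along all the cuts. So $X_0$ is a translation surface.

\begin{lem}\label{lem:homology}
The points $W_j$ can be chosen so that every closed geodesic of $X_\varepsilon$ is homologous to zero.
\end{lem}

\begin{proof}
The linear holonomy around $O$ and $O'$ is trivial, so the holonomy is a homomorphism
$$H_1\big(X_\varepsilon\setminus\{V_4,W_0,W_2\},\mathbb{Z}\big)\longrightarrow\mathbb{R}/2\pi\mathbb{Z}.$$
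This punctured surface comes from a sphere with five holes by two gluings along open arcs. A basis of its homology consists of the core curves $c_0,\dots,c_3$ of the annuli and of two curves $d_0,d_2$, where $d_j$ crosses loop $j$ once and avoids the other glued loop.

The holonomy of $c_j$ is $\pm2\varepsilon(1-m)m^j$. Since $m$ has degree $4$ and $\varepsilon\notin\pi\,\mathbb{Q}(m)$, these four numbers and $\pi$ are linearly independent over $\mathbb{Q}$. For $j=0,2$, turning $W_j$ about $V_j$ by a small angle $t_j$ changes the holonomy of $d_j$ by $\pm t_j$. It does not affect the other five curves. For $(t_0,t_2)$ outside countably many lines, the homomorphism is therefore injective. A closed geodesic has trivial linear holonomy, so its class vanishes.
\end{proof}

\begin{lem}\label{lem:dense}
Let $\eta>0$. If $\varepsilon$ is small enough, every closed geodesic of $X_\varepsilon$ that is homologous to zero meets every disc of radius $\eta$.
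\end{lem}

\begin{proof}
Let $f_\varepsilon:X_\varepsilon\to X_0$ be the homeomorphism that is affine on each triangle. Its bi-Lipschitz constant tends to $1$. Choose a direction $\theta_0$ on $X_0$ in which no geodesic segment has both ends at vertices of the triangulation. The foliation in such a direction is minimal \cite[Section 1]{MT}. Return times to a transversal are then bounded. So there is $L>0$ such that every leaf segment of length $L$ meets every disc of radius $\eta/2$.

Suppose that, along a sequence $\varepsilon\to0$, there are closed geodesics $\gamma_\varepsilon$ that are homologous to zero and miss a disc of radius $\eta$. The curve $f_\varepsilon(\gamma_\varepsilon)$ is a closed broken line. Its direction $\theta$ changes by $o(1)$ at each crossing of an edge, uniformly along the curve. Its period vanishes, so $\sin(\theta-\theta_0)$ has integral zero along it. Hence, after reversing the orientation if necessary, $\theta=\theta_0+o(1)$ at some point.

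Follow the curve from this point for a length $3L$, going around it several times if needed. The number of edges crossed is bounded independently of $\varepsilon$, because the triangles do not degenerate and a geodesic sweeps an angle less than $\pi$ each time it passes near a vertex. So $\theta=\theta_0+o(1)$ along the whole arc. A subsequence of these arcs converges to a path of length $3L$ and constant direction $\theta_0$ that misses a disc of radius $\eta/2$. This path meets the set of vertices at most once. It therefore contains a leaf segment of length $L$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hole}]
Take $X=X_\varepsilon$, with $\varepsilon$ small and the points $W_j$ as in Lemma \ref{lem:homology}. Assertion (i) follows from Lemma \ref{lem:dense}. By Lemma \ref{lem:realize}, the orbits of Propositions \ref{prop:admissible} and \ref{prop:limit} give billiard trajectories of $R$. They lift to infinitely many saddle connections and uncountably many bi-infinite geodesics of the double of $R$. These stay within $O(\varepsilon)$ of the four saddle connections of length $2$. In particular, they avoid the tips that were cut off, so they lie in $X$. This proves (ii).
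\end{proof}

\end{document}
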